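\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\pr}[1]{\mathrm{P}\left[ #1 \right]}
\newcommand{\E}{\mathrm{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Splitting a Graph into Spanning Trees of Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,D)$-connected if any two of its vertices are joined by $k$ edge-disjoint paths of length at most $D$. Chuzhoy, Parter and Tan asked whether every such graph of order $n$ has $k/\mathrm{polylog}\,n$ edge-disjoint spanning trees of diameter $D\,\mathrm{polylog}\,n$. They also asked whether some constant edge connectivity guarantees two edge-disjoint spanning trees whose diameters are polynomial in that of the graph. We show that both answers are negative. On the other hand, an edge-splitting argument always gives $\lfloor ck/(D\log^2 n)\rfloor$ edge-disjoint spanning trees of diameter $O(D\log n)$. Hence, up to logarithmic factors, the threshold for splitting a $(k,D)$-connected graph into two spanning subgraphs of small diameter is $k=D$.
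\end{abstract}

\section{Introduction}

A \emph{tree packing} in a graph $G$ is a family of spanning trees of $G$. Its \emph{congestion} is the largest number of trees containing one edge, so congestion $1$ means that the trees are edge-disjoint. By the theorem of Nash-Williams \cite{nw} and Tutte \cite{tutte}, a $k$-edge-connected graph has $\lfloor k/2\rfloor$ edge-disjoint spanning trees. This theorem gives no control over their diameters.

The diameters matter in applications. When messages are broadcast along the trees of a packing, the number of trees determines the throughput and their diameter determines the delay, see for example \cite{chandra} and \cite{ghaffari}. Another application is due to Kam\v{c}ev, Krivelevich and Sudakov \cite{kks}. They bound the rainbow connectivity of a graph by splitting it into two spanning subgraphs of small diameter, and colouring each one according to its distance layers around a common root. They find such splittings in graphs of large minimum degree, in random regular graphs and, using a theorem of Frieze and Molloy \cite{fm}, in expanders.

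General graphs were studied by Chuzhoy, Parter and Tan \cite{cpt}. In a $k$-edge-connected graph of order $n$ and diameter $D$, they found $\Omega(k)$ spanning trees of diameter $O((101k\log n)^D)$ with congestion $2$. They also found $\Omega(k/\log n)$ edge-disjoint spanning trees of diameter $O(k^{D(D+1)/2})$, and showed that with this many trees the exponent has to grow at least linearly in $D$. They therefore considered a stronger hypothesis. A graph is \emph{$(k,D)$-connected} if any two vertices are joined by $k$ edge-disjoint paths of length at most $D$. This is an obvious necessary condition for having $k$ edge-disjoint spanning trees of diameter at most $D$. It is shown in \cite{cpt} that it yields $k$ spanning trees of diameter $O(D\log n)$ with congestion $O(\log n)$. The following questions were left open there, and to our knowledge they have not been answered since.

\begin{question}\label{q1}
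Does every $(k,D)$-connected graph of order $n$ have $\Omega(k/\mathrm{polylog}\,n)$ edge-disjoint spanning trees of diameter $O(D\,\mathrm{polylog}\,n)$?
\end{question}

\begin{question}\label{q2}
Is there a constant $k$ such that every $k$-edge-connected graph of diameter $D$ has two edge-disjoint spanning trees of diameter polynomial in $D$?
\end{question}

We answer both questions by determining when a splitting of the kind used in \cite{kks} is guaranteed to exist. As in that paper, we fix a common root, arrange the vertices in layers, and let each part of the splitting lead every vertex down to the root. Distance layers are not suitable here, since a vertex may have only one edge to the previous layer. We use instead $O(\log n)$ layers which are linked by short paths, and distribute whole paths among the parts. This gives our first result. All graphs in this paper are simple and have at least two vertices, and logarithms are natural unless a base is shown.

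\begin{theorem}\label{pack}
There is an absolute constant $c>0$ such that every $(k,D)$-connected graph of order $n$ has $\left\lfloor \frac{ck}{D\log^2 n}\right\rfloor$ edge-disjoint spanning trees of diameter at most $256D\log n$.
\end{theorem}

In particular, the statement in Question \ref{q1} is true when $D$ is polylogarithmic in $n$. The theorem says nothing when $k<D$. In that range a single short path can contain a whole edge cut, and then it cannot be given to one part. This turns out to be a real obstruction.

\begin{theorem}\label{example}
For all integers $k,M\ge 2$ and $j\ge 1$ there is a $(k,\,32kMj)$-connected graph of order at most $(4k^2M)^{j+1}$ in which any two edge-disjoint spanning trees both have diameter at least $M^j$.
\end{theorem}

Take $M=k$ and $j=3$, and let $k$ grow. Then $D=96k^2$ and $n=O(k^{12})$. A positive answer to Question \ref{q1} would give $k^{1-o(1)}$ edge-disjoint spanning trees of diameter $k^{2+o(1)}$, but there are not even two of diameter less than $k^3$. Next, fix any $k$, take $M=2$ and let $j$ grow. The graph is $k$-edge-connected and has diameter at most $D=64kj$, while the two trees need diameter $2^{D/(64k)}$. So Question \ref{q2} also has a negative answer. In fact, for fixed $k$ and $\epsilon>0$, a large constant $M$ gives graphs with $D=O(\log n)$ in which the two trees need diameter $n^{1-\epsilon}$.

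Together, the two theorems locate the threshold for splitting. If $k\ge 2c^{-1}D\log^2 n$, there are two edge-disjoint spanning trees of diameter $O(D\log n)$. In the other direction, fix $A\ge1$, let $D$ be large, and take $M=2$ and $j=\lceil 2A\log_2 D\rceil$. For $2\le k\le D/(64j)$ we get a $(k,D)$-connected graph with $\log n=O(\log^2 D)$ in which the two trees need diameter $D^{2A}>(D\log n)^A$. Thus the value of $k$ needed to guarantee two trees of diameter polynomial in $D\log n$ lies between $\Omega(D/\log D)$ and $O(D\log^2 n)$.

Finally, we return to graphs which are only assumed to be $k$-edge-connected. Let $G_p$ be the random subgraph of $G$ which keeps each edge independently with probability $p$. The bound $O(k^{D(D+1)/2})$ in \cite{cpt} comes from an estimate on the diameter of $G_p$. Splitting $G_p$ in two reduces the exponent to $D$, which is the correct order.

\begin{theorem}\label{sample}
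There is an absolute constant $C$ with the following property. Let $G$ be a $k$-edge-connected graph of order $n$ and diameter $D$, and let $\frac{C\log n}{k}\le p\le 1$. Then with probability at least $1-2n^{-3}$, the graph $G_p$ has a spanning tree of diameter at most $k^D$. Moreover, $G$ has $\left\lfloor\frac{k}{C\log n}\right\rfloor$ edge-disjoint spanning trees of diameter at most $k^D$.
\end{theorem}

\section{Graphs with many short paths}

\subsection{The splitting lemma}

We begin with a sufficient condition for a splitting. Its proof is a randomised rounding of paths, in the spirit of Raghavan and Thompson \cite{rt}, after which the conflicting paths are discarded.

\begin{lemma}\label{split}
Let $G=(V,E)$ be a graph of order $n$, and let $V=U_0\cup\dots\cup U_m$ be a partition with $U_0=\{r\}$. Suppose that for each $h\ge1$ and $x\in U_h$ we are given a random path $P_x$ of length at most $L$ from $x$ to $U_0\cup\dots\cup U_{h-1}$, and that
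$$\sum_{x\ne r}\pr{e\in P_x}\le\eta\qquad\text{for every } e\in E.$$
If $t$ is a positive integer with $64tL\eta\log n\le 1$, then $G$ has $t$ edge-disjoint spanning trees of diameter at most $2mL$.
\end{lemma}

\begin{proof}
There are fewer than $n$ choices for the first edge of a path $P_x$. Hence $\eta\ge 1/n$, and so $t<n$. Put $s=\lceil 4\log_2 n\rceil\le 8\log n$. For each colour $i\in[t]$ and each $x\ne r$, take $s$ samples of $P_x$, with all samples independent. Call a sample \emph{clean} if it shares no edge with a sample of a different colour.

Fix $x$ and $i$, and let $w(e)=\pr{e\in P_x}$. Then $w(e)\le\eta$ and $\sum_e w(e)\le L$. For a path $Q$, write $w(Q)=\sum_{e\in Q}w(e)$. Let $W$ be the sum of $w(Q)$ over all samples $Q$ whose colour is not $i$. The summands are independent and lie in $[0,L\eta]$, and
$$\E W\le ts\sum_{e}w(e)\sum_{y\ne r}\pr{e\in P_y}\le tsL\eta\le\frac18 .$$
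Since $\exp(z)\le 1+2z$ for $z\in[0,1]$, Markov's inequality gives
$$\pr{W\ge \tfrac12}\le \exp\left(\frac{2\E W-1/2}{L\eta}\right)\le\exp\left(-\frac{1}{4L\eta}\right)\le n^{-16}.$$
Now condition on the samples of colours other than $i$, and suppose that $W<\frac12$. Each of the $s$ samples of $P_x$ in colour $i$ fails to be clean with probability at most $W$, independently of the others. So the overall probability that none of them is clean is at most $n^{-16}+2^{-s}\le 2n^{-4}$.

There are fewer than $n^2$ pairs $(x,i)$, so for some outcome every pair has a clean sample. Let $G_i$ be the union of the clean samples of colour $i$. These graphs are edge-disjoint. In each $G_i$, every vertex other than $r$ is within distance $L$ of a lower layer, and hence within distance $mL$ of $r$. Take a breadth-first search tree of each $G_i$ rooted at $r$.
\end{proof}

\subsection{Finding the layers}

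We obtain the layers by repeatedly linking a constant fraction of the remaining vertices to the others. This scheme is familiar from bicriteria network design \cite{marathe}, and a layering of this kind also underlies the packing with congestion $O(\log n)$ in \cite{cpt}. We prove the form which we need.

\begin{lemma}\label{layer}
Let $G=(V,E)$ be $(k,D)$-connected, and let $X\subseteq V$ with $|X|\ge2$. Then there is a proper subset $Z\subset X$ with $|Z|\ge |X|/16$, and for each $x\in Z$ a random path $P_x$ of length at most $8D$ from $x$ to $X\setminus Z$, such that
$$\sum_{x\in Z}\pr{e\in P_x}\le \frac{64}{k}\qquad\text{for every } e\in E.$$
\end{lemma}

\begin{proof}
Put $s=|X|$. A \emph{system} consists of a set $Y\subseteq X$ with $|Y|\ge s/2$ and, for each $x\in Y$, a path $Q_x$ of length at most $8D$ from $x$ to another vertex of $X$.

\medskip
\textbf{Claim.} For any weights $w:E\to[0,1]$ with sum $1$, some system satisfies $\sum_{x\in Y}w(Q_x)\le 4/k$.

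\medskip
Let $\lambda=1/(kDs)$, and regard each edge $e$ as a line segment of length $w(e)+\lambda$. In the resulting metric space, let $\delta(x)$ be the distance from $x\in X$ to $X\setminus\{x\}$, and let $B_x$ be the open ball of radius $\delta(x)/2$ around $x$. These balls are pairwise disjoint. So if $\theta_x(e)$ denotes the proportion of the segment $e$ lying in $B_x$, then $\sum_{x\in X}\theta_x(e)\le1$.

There are $k$ edge-disjoint paths from $x$ to another vertex of $X$, with at most $kD$ edges in total. Each of them starts with a piece of length $\delta(x)/2$ inside $B_x$. Therefore
$$\frac{k\,\delta(x)}{2}\le\sum_{e\in E}\theta_x(e)w(e)+kD\lambda .$$
Summing over $x$ gives $\sum_{x\in X}\delta(x)\le 4/k$. Hence the set $Y=\{x\in X:\delta(x)\le 8/(ks)\}$ has at least $s/2$ elements. For $x\in Y$, let $Q_x$ be a shortest path from $x$ to $X\setminus\{x\}$ in our metric. It has at most $\delta(x)/\lambda\le 8D$ edges, and $w(Q_x)\le\delta(x)$. This proves the claim.

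\medskip
There are finitely many systems. By the claim and the minimax theorem, there is a random system in which the expected number of paths through each edge is at most $4/k$. For $A\subseteq X$ and $x\in X\setminus A$, let $a_x$ be the probability that $x\in Y$ and $Q_x$ ends in $A$. The two ends of a path are distinct, so the average of $\sum_{x\in X\setminus A}a_x$ over all $A\subseteq X$ is $\E|Y|/4\ge s/8$. Fix a set $A$ for which the sum is at least $s/8$. Note that $A$ is non-empty.

Let $Z=\{x\in X\setminus A: a_x\ge 1/16\}$. Then $s/8\le |Z|+s/16$, so $|Z|\ge s/16$. For $x\in Z$, let $P_x$ have the distribution of $Q_x$ conditioned on the event that $x\in Y$ and $Q_x$ ends in $A$. The conditioning increases probabilities by a factor of at most $16$, which gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pack}]
Start with $X_0=V$. As long as $|X_i|\ge2$, apply Lemma \ref{layer} to $X_i$ to get a set $Z_i$, and put $X_{i+1}=X_i\setminus Z_i$. The process ends with a set $X_m=\{r\}$. Since $2\le|X_{m-1}|\le n\exp(-(m-1)/16)$, we have $m\le 16\log n$.

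The layers $U_0=\{r\}$ and $U_h=Z_{m-h}$, $1\le h\le m$, satisfy the hypothesis of Lemma \ref{split} with $L=8D$ and $\eta=1024\log n/k$. That lemma applies to every positive integer $t\le 2^{-19}k/(D\log^2 n)$, and gives trees of diameter at most $2mL\le 256D\log n$.
\end{proof}

\subsection{Graphs which cannot be split}

We now construct the graphs for Theorem \ref{example}. Each has two special vertices such that every short path between them contains an edge cut.

Fix $k,M\ge 2$ and put $K=2k$. We first define a graph $S$, the \emph{skeleton}. Take two vertices $a$ and $b$, and join them by $K$ internally disjoint paths of length $K$, which we call \emph{lanes}. For each lane $v_0v_1\dots v_K$, where $v_0=a$ and $v_K=b$, and for each $2\le i\le K$, add a path of length $M$ with new internal vertices. This path joins $v_i$ to $v_0$ if $i$ is even, and $v_i$ to $v_1$ if $i$ is odd. We call these $K(K-1)$ paths \emph{legs}.

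Next we define graphs $\Gamma_0,\Gamma_1,\dots$, each with two \emph{terminals} $a$ and $b$. Let $\Gamma_0$ be the complete graph on $K+1$ vertices, with any two vertices as terminals. For $j\ge1$, obtain $\Gamma_j$ from $S$ by replacing every edge of every leg with a new copy of $\Gamma_{j-1}$, whose terminals are identified with the ends of that edge. All these graphs are simple. The lanes of $\Gamma_j$ are the lanes of its skeleton together with all the lanes of the copies of $\Gamma_{j-1}$. The graph $\Gamma_0$ has no lanes.

\begin{lemma}\label{cut}
For every lane $P$ of $\Gamma_j$ there is a non-empty set of vertices $U$, containing neither terminal, such that the edges leaving $U$ are exactly the edges of $P$.
\end{lemma}

\begin{proof}
Suppose first that $P=v_0\dots v_K$ is a lane of the skeleton. Let $U$ consist of $v_1,v_3,\dots,v_{K-1}$ and all vertices of the copies of $\Gamma_{j-1}$ along the legs ending at $v_1$. Every edge of $P$ has exactly one end in $U$, and no other edge leaves $U$. Since $K$ is even, $a,b\notin U$.

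If $P$ lies in a copy of $\Gamma_{j-1}$, take the set given by induction. It avoids the terminals of that copy, so its vertices are incident to no edges outside the copy.
\end{proof}

\begin{lemma}\label{long}
A path between the terminals of $\Gamma_j$ which contains no lane has length at least $M^j$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Let $j\ge1$ and let $Q$ be such a path. A copy of $\Gamma_{j-1}$ meets the rest of the graph only in its two terminals. So the edges of $Q$ in this copy, if there are any, form a path between these terminals. Replacing each such subpath by the corresponding edge turns $Q$ into a path $Q'$ from $a$ to $b$ in $S$.

If $Q'$ used only edges of lanes, it would be a lane. Hence it uses an edge of some leg. The internal vertices of a leg have degree $2$ in $S$, so $Q'$ contains this whole leg. Thus $Q$ crosses $M$ copies of $\Gamma_{j-1}$ from terminal to terminal. By induction it has at least $M^{j-1}$ edges in each of them.
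\end{proof}

The length in Lemma \ref{long} is multiplied by $M$ at each step of the construction. In contrast, the lengths of the paths which witness connectivity grow only additively.

\begin{lemma}\label{short}
For $j\ge 1$, the graph $\Gamma_j$ is $(k,\,32kMj)$-connected.
\end{lemma}

\begin{proof}
For distinct vertices $x$ and $y$, let $\tau(x,y)$ be the smallest average length of $K$ edge-disjoint paths between them, or $\infty$ if there are no such paths. Put $\tau(x,x)=0$. Then $\tau$ satisfies the triangle inequality. Indeed, for distinct $x,y,z$, consider the union of optimal families of paths for $x,y$ and for $y,z$. Every cut of this union which separates $x$ from $z$ also separates $y$ from one of them, and so has at least $K$ edges. By Menger's theorem, the union contains $K$ edge-disjoint paths from $x$ to $z$. Their total length is at most $K\tau(x,y)+K\tau(y,z)$.

Let $\rho_j$ be the maximum of $\tau(x,a)$ over the vertices $x$ of $\Gamma_j$. Clearly $\rho_0\le2$. We show that $\rho_j\le\rho_{j-1}+3KM+1$.

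The terminals of $\Gamma_{j-1}$ are joined by $K$ edge-disjoint paths of length at most $K$. Hence any two skeleton vertices on the same leg are joined, inside the copies along that leg, by $K$ edge-disjoint paths of length at most $KM$.

Consider a lane $v_0\dots v_K$ of the skeleton. Each of its $K$ edges has an end $v_i$ with $i$ odd and an end $v_{i'}$ with $i'$ even. It gives a path which goes from $v_1$ to $v_i$ along a leg, crosses the edge, and goes from $v_{i'}$ to $v_0$ along a leg. The first part is empty if $i=1$, and the last part is empty if $i'=0$. Each leg is used at most twice, so these $K$ paths can be chosen edge-disjoint. Therefore $\tau(v_1,a)\le 2KM+1$.

Every skeleton vertex $y$ lies on a leg, which ends at $a$ or at the vertex $v_1$ of some lane. So $\tau(y,a)\le 3KM+1$. Every other vertex $x$ lies in a copy of $\Gamma_{j-1}$, and $\tau(x,y)\le\rho_{j-1}$ for a terminal $y$ of that copy. This proves the recurrence, and hence
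$$\rho_j\le (3KM+1)j+2\le 4KMj .$$
Any two vertices are therefore joined by $2k$ edge-disjoint paths of total length at most $2K\rho_j\le 32k^2Mj$. The $k$ shortest of these have length at most $32kMj$ each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We take $\Gamma_j$, which has the required connectivity by Lemma \ref{short}. Let $m_j$ be its number of edges. Then $K\le m_0\le K^2$ and
$$m_j=K^2+K(K-1)Mm_{j-1}\le K^2Mm_{j-1}.$$
All degrees are at least $2$, so the order of $\Gamma_j$ is at most $m_j\le(4k^2M)^{j+1}$.

Let $T_1$ and $T_2$ be edge-disjoint spanning trees of $\Gamma_j$. By Lemma \ref{cut}, $T_2$ has an edge in every lane. So the path from $a$ to $b$ in $T_1$ contains no lane, and by Lemma \ref{long} its length is at least $M^j$. The same holds for $T_2$ by symmetry.
\end{proof}

\section{Random subgraphs}

In this section the two parts of the splitting play different roles. The first only needs to be connected, and the second moves us down through the distance layers. Adding random edges of a breadth-first search tree to a connected graph is also the idea behind the packing with congestion $2$ in \cite{cpt}.

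\begin{lemma}\label{descend}
Let $G=(V,E)$ be a graph of order $n$ and diameter $D$, let $r\in V$, and let $H$ be a connected spanning subgraph of $G$. Let $0<q\le 1$ and $m=\lceil 4q^{-1}\log n\rceil$. Then with probability at least $1-n^{-3}$, every vertex is within distance $(2m)^D$ of $r$ in $H\cup G_q$.
\end{lemma}

\begin{proof}
Let $V_h$ be the set of vertices within distance $h$ of $r$ in $G$. For each $x\ne r$, fix an edge $e_x$ from $x$ to a vertex closer to $r$. These edges are distinct. Let $H_h$ be the union of $H$ and those edges $e_x$ with $x\notin V_h$ which lie in $G_q$. Put $R_h=(2m)^{D-h}-1$. We expose the edges $e_x$ layer by layer, for $h=D,D-1,\dots$, and maintain the property that in $H_h$ every vertex is within distance $R_h$ of $V_h$. This is trivial for $h=D$.

Suppose that it holds for some $h\ge1$. Form an auxiliary graph on $V_h$ by joining two vertices if their distance in $H_h$ is at most $2R_h+1$. Map each vertex of $G$ to a nearest vertex of $V_h$ in $H_h$. The ends of an edge of $H$ are mapped to equal or adjacent vertices, so the auxiliary graph is connected.

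For $u\in V_h\setminus V_{h-1}$, fix a path from $u$ to $r$ in the auxiliary graph. Consider its first $m$ vertices, or all of them if there are fewer. If none lies in $V_{h-1}$, they are $m$ distinct vertices $x$ whose edges $e_x$ have not been exposed. The probability that $G_q$ misses all these edges is $(1-q)^m\le n^{-4}$. Outside this event, $u$ is within distance $(m-1)(2R_h+1)+1$ of $V_{h-1}$ in $H_{h-1}$. If this holds for all $u$, then the distance from any vertex to $V_{h-1}$ in $H_{h-1}$ is at most
$$R_h+(m-1)(2R_h+1)+1=(2m-1)R_h+m\le R_{h-1}.$$
Each vertex plays the role of $u$ at most once, so the total probability of failure is at most $n^{-3}$. The case $h=0$ proves the lemma.
\end{proof}

For the first part we use the following well-known fact, see \cite{karger}.

\begin{prop}\label{conn}
There is an absolute constant $C_0$ such that if $G$ is a $k$-edge-connected graph of order $n$ and $\frac{C_0\log n}{k}\le q\le1$, then $G_q$ is connected with probability at least $1-n^{-3}$.
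\end{prop}

\begin{proof}[Proof of Theorem \ref{sample}]
Let $C=\max\{2C_0,64\}$ and $q=p/2$. We may generate $G_p$ so that it contains the union of two independent copies of $G_q$. Apply Proposition \ref{conn} to the first copy. If it is connected, call it $H$ and apply Lemma \ref{descend} to the second copy. Since $k\ge C\log n\ge8$, we have $m\le 8k/C+1\le k/4$. So with probability at least $1-2n^{-3}$, the graph $G_p$ has a spanning breadth-first search tree of diameter at most $2(2m)^D\le k^D$.

For the second statement, let $t=\lfloor k/(C\log n)\rfloor<n$, and give each edge one of $t$ colours uniformly and independently. Each colour class is distributed as $G_{1/t}$. The probability that some class has no spanning tree of diameter at most $k^D$ is at most $2tn^{-3}<1$.
\end{proof}

\section*{Concluding remarks}

We have seen that a $(k,D)$-connected graph can always be split into two spanning subgraphs of small diameter when $k$ is somewhat larger than $D$, and that this can fail badly when $k$ is somewhat smaller. Two problems remain. First, when $k$ is much larger than $D$, we do not know whether the loss of a factor of $D$ in the number of trees in Theorem \ref{pack} is necessary. Second, for a large constant $k$, we do not know whether every $k$-edge-connected graph of diameter $D$ has two edge-disjoint spanning trees whose diameters are bounded by a function of $D$ alone. By Theorem \ref{example}, such a function would have to be at least exponential.

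\begin{thebibliography}{99}

\bibitem{chandra} S. Chandra, Y.-J. Chang, M. Dory, M. Ghaffari and D. Leitersdorf, Fast broadcast in highly connected networks, \emph{Proc. SPAA} (2024).

\bibitem{cpt} J. Chuzhoy, M. Parter and Z. Tan, On packing low-diameter spanning trees, \emph{Proc. ICALP} (2020).

\bibitem{fm} A. Frieze and M. Molloy, Splitting an expander graph, \emph{J. Algorithms} 33 (1999), 166--172.

\bibitem{ghaffari} M. Ghaffari, Distributed broadcast revisited: towards universal optimality, \emph{Proc. ICALP} (2015).

\bibitem{kks} N. Kam\v{c}ev, M. Krivelevich and B. Sudakov, Some remarks on rainbow connectivity, \emph{J. Graph Theory} 83 (2016), 372--383.

\bibitem{karger} D. R. Karger, Random sampling in cut, flow, and network design problems, \emph{Math. Oper. Res.} 24 (1999), 383--413.

\bibitem{marathe} M. V. Marathe, R. Ravi, R. Sundaram, S. S. Ravi, D. J. Rosenkrantz and H. B. Hunt III, Bicriteria network design problems, \emph{J. Algorithms} 28 (1998), 142--171.

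\bibitem{nw} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{rt} P. Raghavan and C. D. Thompson, Randomized rounding: a technique for provably good algorithms and algorithmic proofs, \emph{Combinatorica} 7 (1987), 365--374.

\bibitem{tutte} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, \emph{J. London Math. Soc.} 36 (1961), 221--230.

\end{thebibliography}

\end{document}
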